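\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\T}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}

\title{Triangulating Polygons with Holes for Short Walks:\\ The Optimal Stabbing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ray can be traced through a triangulated polygon by walking from one triangle to the next. The cost of the walk is bounded by the stabbing number, the largest number of triangles crossed by a segment in the polygon. Hershberger and Suri showed that a polygon in general position with $n$ vertices and $h\ge1$ holes has a Steiner triangulation with stabbing number $O(\sqrt h\log n)$, whereas simple examples only force $\Omega(\sqrt h+\log n)$. We close this gap by constructing, in polynomial time, a face-to-face triangulation with $O(n)$ triangles and stabbing number $O(\sqrt h+\log n)$. We also obtain convex decompositions with stabbing number $O(\sqrt h+\log r)$, where $r$ is the number of reflex vertices.
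\end{abstract}

\section{Introduction}

Following a straight line through an environment with obstacles is a basic step in visibility computations, rendering, and motion planning. A particularly simple method is to triangulate the free space, find the triangle that contains the start of the ray, and walk through adjacent triangles until the ray reaches an obstacle. This works well if the triangulation has low \emph{stabbing number}, so that no obstacle-free segment crosses many triangles. Such subdivisions are also useful in optimization, because each chord of an unknown optimal solution affects only a few cells~\cite{lasers}.

For simple polygons the best possible stabbing number has long been known. Hershberger and Suri~\cite{HS} achieve $O(\log n)$, which is optimal. For a polygon with $h$ holes, they connect the holes by a spanning tree that every line crosses $O(\sqrt h)$ times, and triangulate the resulting simple polygon. The two costs multiply, giving $O(\sqrt h\log n)$. The lower bounds $\Omega(\sqrt h)$ and $\Omega(\log n)$ only add, and to our knowledge the gap has remained open since their work. In this paper we show that the sum is the right answer.

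\paragraph{Problem Formulation and Notation.}
The input is a connected polygonal domain $P$ with $n$ vertices and $h$ holes; $r$ of the vertices are reflex. A \emph{triangulation} may have additional (Steiner) vertices, in the interior or on the boundary, and it must be \emph{face-to-face}: two triangles intersect in a common edge, in a common vertex, or not at all. A line or segment \emph{crosses} a region if it meets the interior of the region. The \emph{stabbing number} of a subdivision of $P$ is the maximum number of faces crossed by a segment in the interior of $P$. A small perturbation of a segment preserves all of its crossings. It therefore suffices to consider \emph{generic} segments, which avoid all vertices and are parallel to no edge.

We assume that no three vertices of $P$ are collinear. Some assumption of this kind is necessary: if the teeth of a comb have collinear tips, then a segment passing just above the tips crosses a triangulation edge at every tooth. Running times refer to the real RAM.

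\paragraph{Results.}
Our main result is the following.

\begin{theorem}\label{thm:main}
Every polygon with $n$ vertices, no three collinear, and $h$ holes has a triangulation with $O(n)$ triangles and stabbing number $O(\sqrt h+\log n)$. It can be computed in polynomial time.
\end{theorem}

The overall strategy comes from the work of Arkin et al.~\cite{lasers} on cutting polygons with chords. They peel off regions that a chord can visit only at its ends, and they \emph{unrefine} a subdivision of low stabbing number, merging adjacent cells so that only the cuts they can pay for remain. We apply both steps to a subdivision that has the right stabbing number but far too many cells. Specifically:
\begin{itemize}
\item Section~\ref{sec:lower} recalls the matching lower bound. The arguments there are standard.
\item Section~\ref{sec:core} peels off simple polygons, leaving a \emph{core} bounded by $O(h)$ convex chains, called \emph{walls}. It also proves the facts about common tangents of walls that drive the rest of the proof.
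\item Section~\ref{sec:tree} builds a hierarchy of triangles in the plane, of which a line crosses $O(\sqrt h)$. A triangle is subdivided according to the number of walls that bound a common region inside it. By planarity this quantity behaves like a count of $O(h)$ points, however many vertices the walls have.
\item Section~\ref{sec:triangulation} overlays the hierarchy with the core and unrefines the overlay into $O(h)$ \emph{rooms}. In each room, the walls are covered by nested \emph{caps}. A segment may pay $O(\log n)$ for the caps of one wall. However, it can penetrate deeply at two walls only by following their common tangent, and we place the relevant common tangents near the top of the nesting. As a result, the typical wall costs only $O(1)$.
\item Section~\ref{sec:applications} derives bounds for ray shooting and convex decompositions.
\end{itemize}
Table~\ref{tab:results} lists the bounds. We have not optimized the construction time, and a near-linear construction remains open.

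\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Previous & This paper\\ \hline
Stabbing number, triangulation & $O(\sqrt h\log n)$ \cite{HS} & $\Theta(\sqrt h+\log n)$\\ \hline
Ray shooting by walking, $O(n)$ space & $O(\sqrt h\log n)$ \cite{CEG,HS} & $O(\sqrt h+\log n)$\\ \hline
Stabbing number, convex decomposition & $O(\log r)$ for $h=0$ \cite{lasers} & $O(\sqrt h+\log r)$\\ \hline
\end{tabular}
\caption{Worst-case bounds. The first two rows are stated for $h\geq1$, and the last for $r\ge2$.}\label{tab:results}
\end{table}

\paragraph{Related Previous Work.}
Chazelle et al.~\cite{CEG} answer ray shooting queries in $O(\sqrt h\log n)$ time and linear space using geodesic triangulations. Like~\cite{HS}, they rely on spanning trees with low crossing number~\cite{CW}. Chen and Wang~\cite{ChenWang} reach $O(\log n)$ query time with $O(n+h^2)$ space. De Berg and van Kreveld~\cite{dBvK} study rectangular partitions with low stabbing number, and Agarwal, Aronov, and Suri~\cite{AAS} study triangulations in three dimensions. Abam et al.~\cite{Abam} approximate the optimal stabbing number of a given simple polygon.

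The closest work on removing logarithmic factors is Chan's optimal partition tree~\cite{Chan}. For a set of $n$ \emph{points} it yields a subdivision into triangles of which every line crosses $O(\sqrt n)$, and we claim no novelty for that case. It also leads to $O(\sqrt n)$-time ray shooting among disjoint segments~\cite{Wang}. These bounds depend on the total size of the input rather than on the number of holes. Section~\ref{sec:tree} follows Chan's scheme of refining all cells of one level together, but with a different notion of size, so we include a full proof. Corridors and hourglasses are taken from the shortest path literature~\cite{KMM}, test sets from Matou\v{s}ek~\cite{Mat}, and the recursive covering of a convex chain from~\cite{HS}.

We use the following result as a black box.

\begin{theorem}[Hershberger and Suri~\cite{HS}]\label{thm:HS}
A polygon with $n$ vertices in general position and $h$ holes has a triangulation with $O(n)$ triangles and stabbing number $O(\sqrt{h+1}\,\log n)$, computable in polynomial time.
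\end{theorem}

This settles Theorem~\ref{thm:main} for $h\le1$. Apart from that, we apply it only to simple polygons.

\section{Lower Bound for Polygons with Holes}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $h\ge0$ and $n\ge3h+3$, there is a polygon with $n$ vertices in general position and $h$ holes in which every triangulation has stabbing number $\Omega(\sqrt h+\log n)$.
\end{theorem}
\begin{proof}
Let $g=\lfloor\sqrt h\rfloor$. Inside a convex polygon with $n-3h$ vertices, draw a $g\times g$ grid formed by $2g+2$ segments. Place $h$ tiny triangular holes off these segments, with at least one in each grid cell. The holes are so small that some interior point $p$ sees a piece of every outer edge. Fix a triangulation with stabbing number $s$, and perturb $p$ and the grid to be generic.

The edges of the triangulation form a connected graph, so some edge leaves each grid cell. This gives at least $g^2/2$ crossings with the grid, and hence $s\ge g^2/(4g+4)=\Omega(\sqrt h)$.

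For each outer edge, a segment from $p$ reaches a triangle that has a side on this edge. There are at least $(n-3h)/3$ such triangles, and all are within distance $s$ of the triangle containing $p$ in a dual graph of maximum degree three. Thus $s\ge\log_2(n-3h)-O(1)$. The claim follows from $n\le(n-3h)(3h+1)$.
\end{proof}

\section{Reduction to Convex Walls}\label{sec:core}

From now on $h\ge2$. We rotate the plane so that the vertices of $P$ have distinct $x$-coordinates.

\subsection{The Core and its Pockets}

Let $W$ be a strictly convex or strictly concave $x$-monotone chain. Its \emph{inner} vertices are those other than its endpoints, and a \emph{tangent} is a line supporting $W$ at an inner vertex. Take two inner vertices $u,u'$ at least two edges apart, and at each of them a tangent that touches $W$ only there. The region bounded by these tangents and the subchain from $u$ to $u'$ is a \emph{cap} of $W$. The subchain is its \emph{base}, the two straight edges are its \emph{sides}, and the sides meet at its \emph{apex}. The cap lies within the $x$-range of its base.

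\begin{lemma}\label{lem:core}
In polynomial time, $P$ can be decomposed into a closed polygonal region $C$ (the \emph{core}, possibly disconnected) and simple polygons (the \emph{pockets}) of total complexity $O(n)$, with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Each pocket has one or two edges on $\partial C$, its \emph{lids}. Its other edges lie on $\partial P$, and its vertices other than lid endpoints are vertices of $P$. A generic segment in $P$ consists of at most one subsegment in $C$ and at most two subsegments that each lie in a single pocket.
\item $\partial C$ consists of disjoint simple closed polygons. They have $m=O(r)$ vertices in total, at most four of which lie on any line.
\item $\partial C$ is divided at vertices into $k=O(h)$ \emph{walls}. A wall is either a single edge, or it is \emph{curved}: a strictly convex or concave $x$-monotone chain of at least two edges, whose inner vertices are reflex in $C$. Curved walls are pairwise disjoint.
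\item Every cap of a curved wall lies in $C$ and meets $\partial C$ only in its base. Caps of different walls are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw a vertical line between every two consecutive $x$-coordinates of vertices. The resulting chords cut $P$ into simple polygons of constant complexity, each bounded by at most three chords. Their adjacency graph is connected and has $h$ independent cycles. After repeatedly deleting nodes of degree one, $2h-2$ nodes of degree three remain. We call the corresponding polygons \emph{junctions}, and their chords \emph{gates}. The rest of $P$ falls into $O(h)$ simple polygons with two gates each, the \emph{corridors}. We shift each gate horizontally by a tiny generic amount. Then three points among the gate endpoints and the vertices of $P$ are collinear only if they lie on a common edge of $P$.

A corridor is \emph{open} if some segment $pq$ through its interior joins interior points of its two gates. Every other corridor is a pocket, with its gates as lids. In an open corridor, fix a generic such segment $pq$, and let $a$ and $c$ be the lower endpoints of the gates containing $p$ and $q$. Consider the boundary chain of the corridor that joins $a$ and $c$ below $pq$, and take the upper hull of its intersection with the trapezoid $apqc$. This is a concave chain from $a$ to $c$, strictly below $pq$, and the region between it and $pq$ lies in the corridor. Define a convex chain above $pq$ symmetrically. The region between the two chains is the \emph{hourglass} of the corridor. Every chain edge that is not on $\partial P$ is the lid of a pocket behind it.

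Let $C$ be the union of the junctions and the hourglasses. No generic segment both enters and leaves a pocket: it cannot cross one lid twice, and it cannot run between the gates of a corridor that is not open. This proves (a).

For (b), the gates are disjoint and each vertex of $P$ belongs to only one junction or corridor, so $\partial C$ does not touch itself. The inner vertices of the hourglass chains are reflex vertices of $P$, and there are $O(h)=O(r)$ other vertices. Now consider two consecutive gate endpoints on an edge $e$ of $P$. The part of $e$ between them bounds either a junction or an open corridor, and in the latter case it is a chain of the hourglass. So it lies on $\partial C$. Hence only the first and last gate endpoints on $e$ can be vertices of $C$, and no line contains more than four vertices of $C$.

In each hourglass chain, remove the first edge, the last edge, and the edges incident to the vertex nearest to the line $pq$. The at most two remaining subchains are curved walls if they have at least two edges. Every other edge of $C$ is a wall by itself. This proves (c).

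The distance to the line $pq$ is strictly monotone along a curved wall, and therefore also along the two sides of any of its caps. Thus a cap lies strictly on the same side of $pq$ as its wall, and within the $x$-range of its base. This proves (d).
\end{proof}

\subsection{Common Tangents}

A \emph{tangent ray} of a curved wall $W$ is one of the two halves of a tangent, starting at a point of tangency. We can \emph{roll} it continuously along $W$, by alternately rotating it about an inner vertex and sliding its origin along an edge. For distinct curved walls $W$ and $W'$, let $E(W,W')$ be the set of inner vertices of $W$ that lie on a tangent of $W$ which either supports $W'$ or contains an endpoint of $W'$.

\begin{lemma}\label{lem:roll}
$|E(W,W')|=O(1)$. Suppose that a tangent ray rolls along $W$ from a position in which it misses $W'$ to a position in which it meets $W'$. Then one of the vertices it visits, possibly the first or the last, is in $E(W,W')$.
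\end{lemma}
\begin{proof}
At most two tangents of $W$ pass through each endpoint of $W'$, and at most two common supporting lines separate the two chains. Any other common supporting line contributes an alternation between $W$ and $W'$ along the boundary of $\conv(W\cup W')$. There are at most two alternations, since otherwise the chains would intersect. Each of these lines contains at most two vertices of $W$.

Consider the first position in which the ray meets $W'$. Its origin is not on $W'$. If the ray passed from one side of $W'$ to the other at a point that is not an endpoint, it would also meet $W'$ slightly earlier. So it contains an endpoint of $W'$, or it supports $W'$ locally and hence, by convexity, globally.
\end{proof}

Let $Q$ consist of the endpoints of all walls and all the sets $E(W,W')$. It is a set of $O(k^2)$ vertices of $C$. For a convex polygon $\Delta$, a \emph{component of $\Delta$} is a connected component $K$ of $\inter\Delta\cap\inter C$. It \emph{touches} a wall if $\partial K\cap\inter\Delta$ contains a segment of that wall. Let $w(K)$ be the number of walls it touches.

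\begin{lemma}\label{lem:net}
Let $\Delta$ be a convex polygon with at most five sides and with $q$ points of $Q$ in its interior. Then $w(K)\le3q+10$ for every component $K$ of $\Delta$.
\end{lemma}
\begin{proof}
For each wall $W$ touched by $K$, choose one connected component of $W\cap\inter\Delta$ that bounds $K$. At most $2q$ of these curves contain an endpoint of their wall. Each of the others has both ends on $\partial\Delta$ and cuts off a part of $\Delta$ that does not contain $K$. These parts are pairwise disjoint. At most five of them contain a corner of $\Delta$ between the ends of their curve. Each remaining part is a \emph{bump}: a convex region bounded by a curved wall and one side of $\Delta$.

Fix a side, and view it as horizontal with $\Delta$ above it. Let $W'$ be the wall of the lowest bump on this side, and let $y$ be a highest point of that bump. The horizontal line through $y$ supports $W'$. Consider another bump on the same side, with wall $W$, and suppose that it lies to the right of $y$ at the height of $y$. The leftward horizontal tangent ray at its top either supports $W'$ or misses it. The upper tangent from $y$ to this bump touches it at a vertex at least as high as $y$, and the leftward tangent ray at that vertex contains $y$. By Lemma~\ref{lem:roll}, the bump has a vertex of $E(W,W')$ in $\inter\Delta$.

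So all but one of the bumps on each side contain a point of $Q\cap\inter\Delta$. There are at most $q+5$ bumps in total, and the bound follows.
\end{proof}

A line \emph{passes over} a cap of $W$ if it separates the apex from the base. In that case the line is parallel to a tangent of $W$ at a vertex of the base. Since $W$ turns by less than $\pi$, the whole wall lies on one side of the line, and this vertex is a point of $W$ nearest to the line.

\begin{lemma}\label{lem:deep}
Suppose that a line $\lambda$ passes over a cap of $W$. Let $W'\ne W$ be a curved wall that lies strictly on the same side of $\lambda$ as $W$, and is at least as close to $\lambda$ as $W$ is. Then the base of the cap contains a vertex of $E(W,W')$.
\end{lemma}
\begin{proof}
View $\lambda$ as horizontal, with the walls below it. Let $u,u'$ be the ends of the base, $t$ its highest vertex, and $z$ the apex. Let $y$ be a highest point of $W'$. Then $y$ is at least as high as $t$ and lower than $z$. By Lemma~\ref{lem:core}(d), $y$ is outside the cap. So on the horizontal line through $y$ it lies beyond one of the two sides, say beyond $u'z$.

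The ray from $u$ through $z$ misses $W'$, because it follows a side of the cap up to $z$ and is above $\lambda$ afterwards. Roll this ray from $u$ to $t$, until it is horizontal. During this motion it sweeps over all points at the height of $y$ that lie beyond $u'z$. In particular it meets $W'$, and Lemma~\ref{lem:roll} applies.
\end{proof}

\section{A Hierarchy of Triangles in the Plane}\label{sec:tree}

\paragraph{Overview.}
We subdivide a large triangle recursively until no component of a cell touches more than a constant number of walls. Separating the points of $Q$ would achieve this, but $Q$ has up to $\Theta(k^2)$ points, which is too many. We therefore measure progress by a weight whose total is $O(k)$, and use $Q$ only to reduce all lines to polynomially many.

\subsection{Weights and Test Lines}

\begin{lemma}\label{lem:planar}
Let $K_1,\dots,K_s$ be pairwise disjoint components of convex polygons, which together touch at most $w\ge2$ walls. Then $\sum_i\max\{w(K_i)-2,0\}\le2w-4$.
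\end{lemma}
\begin{proof}
We may assume that $s\ge1$ and that $w(K_i)\ge3$ for all $i$. The sets $K_i$ and the walls, with their endpoints removed, are disjoint connected sets. Their touching graph is thus a simple planar bipartite graph, which has at most $2(s+w)-4$ edges.
\end{proof}

The \emph{weight} of a convex polygon $\Delta$ with at most five sides is
\[\omega(\Delta)=\sum_K\max\{w(K)-10,\,0\},\]
where the sum is over the components of $\Delta$. It has three properties.
\begin{enumerate}[label=(W\arabic*),itemsep=0pt]
\item If $\inter\Delta$ contains no point of $Q$, then $\omega(\Delta)=0$.
\item Polygons with disjoint interiors have total weight at most $2k$.
\item If these polygons are all contained in $\Delta$, their total weight is at most $18\,\omega(\Delta)$.
\end{enumerate}
Lemma~\ref{lem:net} gives (W1), and Lemma~\ref{lem:planar} gives (W2). For (W3), fix a component $K$ of $\Delta$. If $w(K)\le10$, the components inside $K$ contribute nothing. Otherwise they contribute at most $2w(K)-4\le18(w(K)-10)$.

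Let $H$ be the set of the $O(k^4)$ lines spanned by two points of $Q$. We call them \emph{test lines}. The next lemma is a version of the anchoring of chords in~\cite[Section~7]{lasers}.

\begin{lemma}\label{lem:test}
For every line $\lambda$ there are at most four test lines with the following property. Every triangle that is crossed by $\lambda$ and has a point of $Q$ in its interior is crossed by one of them.
\end{lemma}
\begin{proof}
View $\lambda$ as horizontal, and let $Q^+$ be the set of points of $Q$ on or above it. If $Q^+$ is nonempty and collinear, take a test line containing it. If $\conv Q^+$ is two-dimensional, take the lines of its two edges at a lowest vertex. The two closed halfplanes they bound that contain $Q^+$ have no common point below $\lambda$. The interior of a triangle crossed by $\lambda$ contains a point below $\lambda$. If it also contains a point of $Q^+$, then the segment between these two points meets one of the chosen lines. Treat the points below $\lambda$ symmetrically.
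\end{proof}

\subsection{Refinement Algorithm}

Let $b\ge16$ be an integer constant. Until we fix it in the proof of Proposition~\ref{prop:tree}, the constants hidden in $O(\cdot)$ are independent of $b$.

\begin{lemma}\label{lem:options}
Let $\theta\ge1$, and let $\Delta$ be a triangle with $\omega(\Delta)\le b\theta$. We can list polynomially many subdivisions of $\Delta$, each into $O(b)$ triangles of weight at most $\theta$, so that the following holds. For every probability distribution $\mu$ on $H$, there is a listed subdivision in which a $\mu$-random line crosses
\[O\bigl(\alpha\log b+b^2\sqrt\beta\,\bigr)\]
triangles in expectation. Here $\alpha$ is the probability that a random line crosses $\Delta$, and $\beta$ is the probability that two independent random lines are distinct and meet in $\inter\Delta$.
\end{lemma}
\begin{proof}
We list one subdivision, not necessarily face-to-face, for each set $R$ of at most $b$ test lines no two of which meet in $\inter\Delta$. The lines of $R$ cut $\Delta$ into convex polygons of total complexity $O(b)$, which we split into $O(b)$ \emph{coarse} triangles.

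Each coarse triangle is cut into vertical slabs from left to right. We extend the current slab from one $x$-coordinate of $Q$ to the next, and finally to the end of the triangle, as long as its weight stays at most $\theta/18$. By (W1) the first step always succeeds. Every slab but the last has weight greater than $\theta/18$ when extended by one more step, and every second extended slab is interior-disjoint from the others of the same parity. By (W3), there are $O(b+\omega(\Delta)/\theta)=O(b)$ slabs in all. We split each slab into at most three triangles. By (W3) again, each has weight at most $\theta$.

Now fix $\mu$. If $\beta\ge\alpha^2/(4b^2)$, any listed subdivision will do, since its expected cost is $O(b\alpha)=O(b^2\sqrt\beta)$. Otherwise draw $b$ independent lines from $\mu$, conditioned on crossing $\Delta$. The probability that two distinct ones meet in $\inter\Delta$ is at most $\binom b2\beta/\alpha^2<1/8$.

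The range space of lines and open triangles has constant VC-dimension. By the $\varepsilon$-net theorem~\cite{HW}, with probability at least $1/2$ every triangle that no drawn line crosses has conditional crossing probability $O((\log b)/b)$. So for some admissible $R$, every coarse triangle is crossed with probability $O(\alpha(\log b)/b)$. The same is then true of each of the $O(b)$ final triangles.
\end{proof}

\begin{proposition}\label{prop:tree}
For a suitable constant $b$, we can construct in polynomial time a rooted tree with $O(k)$ nodes and depth at most $J=O(\log k)$, a triangle $\Delta_v$ for each node $v$, and a triangulation $\T$ of a triangle containing $C$, with the properties below. The \emph{height} of a node is $J$ minus its depth.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Each triangle of $\T$ is \emph{owned} by one node. A node $v$ owns $O(1)$ triangles, which lie in $\inter\Delta_v$. The triangles $\Delta_u$ of its children $u$ lie in $\Delta_v$.
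\item For $0\le i\le J$, every line crosses $\Delta_v$ for $O(\sqrt k/2^i)$ nodes $v$ of height at least $i$.
\item If $v$ has height $i$, every component of $\Delta_v$ touches at most $b^i+10$ walls.
\item Every component of a triangle of $\T$ touches $O(1)$ walls. No vertex of $\T$ lies on a wall, and no vertex of $C$ lies on an edge of $\T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $J$ be the least integer with $b^J\ge2k$. Level $0$ consists of one triangle with $C$ in its interior. We maintain that the triangles of level $j$ have disjoint interiors and weight at most $b^{J-j}$. Let $L_j$ be the maximum number of them crossed by a test line.

\smallskip\noindent\textbf{One level.}
Put $\theta=b^{J-j-1}$. A triangle of level $j$ with weight at most $\theta$ gets a copy of itself as its only child. The others are \emph{heavy}, and by (W2) there are at most $b^{j+1}$ of them. Each heavy triangle is to be replaced by one of its subdivisions from Lemma~\ref{lem:options}.

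For any distribution $\mu$ on $H$, the sums over the heavy triangles satisfy $\sum\alpha\le L_j$ and $\sum\beta\le1$. Hence $\sum\sqrt\beta\le b^{(j+1)/2}$ by Cauchy--Schwarz. So we can choose the subdivisions in such a way that a $\mu$-random line crosses at most
\[\Lambda=O\bigl(L_j\log b+b^{(j+5)/2}\bigr)\]
of their triangles in expectation. By the minimax theorem, we can assign to each heavy triangle a probability distribution on its list so that \emph{every} test line has expected cost at most $\Lambda$. These distributions are the solution of a linear program of polynomial size.

Choose the subdivisions independently from these distributions. Each heavy triangle contributes $O(b)$ to the cost of a line. By the Chernoff bound and a union bound over $H$, with positive probability every test line has cost at most $2\Lambda+O(b\log k)$. The method of conditional probabilities~\cite{Rag} finds such a choice. Finally, we discard all triangles that have no point of $Q$ in their interior. Including the copies, we obtain
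\[L_{j+1}\le c\,\bigl(L_j\log b+b^{(j+5)/2}+b\log k\bigr)\]
for an absolute constant $c$.

\smallskip\noindent\textbf{Solving the recurrence.}
Fix $b\ge16$ with $c\log b\le b^{1/4}$. From now on, hidden constants may depend on $b$. We get $L_j=O(b^{j/2}+b^{j/4}\log k)$. Since $b^J=\Theta(k)$, at height $i=J-j$ this is
\[O\bigl(\sqrt k\,b^{-i/2}+k^{1/4}b^{-i/4}\log k\bigr)=O(\sqrt k/2^i).\]
Lemma~\ref{lem:test} extends the bound to all lines, and summing over the heights gives (ii). Level $j+1$ has at most $O(b^{j+1})$ more triangles than level $j$, so there are $O(k)$ nodes. Property (iii) follows from the bound on the weights.

\smallskip\noindent\textbf{The triangulation.}
Working bottom-up, choose for each node a triangle $\Delta'_v\subset\inter\Delta_v$ with generic vertices. We take it so close to $\Delta_v$ that its interior contains $Q\cap\inter\Delta_v$ and the triangles $\Delta'_u$ of all children $u$. For the root, its interior also contains $C$. Triangulate the region obtained from $\Delta'_v$ by removing the interiors of the children's triangles $\Delta'_u$, without new vertices. These $O(1)$ triangles are owned by $v$. Since the triangles $\Delta'_v$ are strictly nested, the result $\T$ is face-to-face, and (i) holds.

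If $v$ has height $0$, then (iv) follows from (iii). Otherwise, any point of $Q$ in a triangle owned by $v$ lies on one of the $O(1)$ edges of the subdivision of $\Delta_v$. By Lemma~\ref{lem:core}(b) there are $O(1)$ such points, and Lemma~\ref{lem:net} gives (iv).
\end{proof}

\section{A Triangulation with Stabbing Number $O(\sqrt h+\log n)$}\label{sec:triangulation}

\subsection{Unrefining the Overlay}

The edges of $\T$ cut the core into \emph{pieces}, which are the closures of the components of the triangles of $\T$. A \emph{door} is a connected component of the intersection of $C$ with an edge of $\T$. Each door separates two pieces. A wall meets the boundary of a triangle at most six times, so by (iv) each piece is bounded by $O(1)$ doors and $O(1)$ subchains of walls, which we call \emph{arcs}.

There may be many more than $n$ pieces, since many walls can pass through the same triangle. Call a piece \emph{plain} if it contains no endpoint of a wall and no vertex of $\T$, and has exactly two doors. We delete every door between two plain pieces, and call the resulting regions \emph{rooms}. A room is either a non-plain piece or a maximal sequence of plain pieces, which we call a \emph{strip}.

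\begin{lemma}\label{lem:rooms}
There are $O(k)$ rooms, each bounded by $O(1)$ doors and arcs. Every room has a \emph{home piece} that touches the walls of all its arcs and is crossed by every generic segment that enters and leaves the room through doors.
\end{lemma}
\begin{proof}
Only $O(k)$ pieces contain an endpoint of a wall or a vertex of $\T$. Any other piece $K$, lying in a triangle $\sigma$, is a simple polygon bounded alternately by doors and arcs. Its convex corners are at the ends of the doors, so it has at least two doors.

The arcs of $K$ lie on distinct walls. Indeed, they cut off disjoint parts of $\sigma$. If two of them were on the same wall $W$, then $W$ would be curved, and a segment between the two arcs through the interior of $\conv W$ would join these two parts inside $\sigma$ without crossing $W$. Thus, if $K$ has three or more doors, it touches at least three walls. By Lemma~\ref{lem:planar} there are at most $2k$ such pieces. Altogether there are $O(k)$ non-plain pieces.

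Adjacent plain pieces lie between the same two walls. They cannot form a cycle, because that would be a connected component of $C$ without a wall endpoint. So a strip is bounded by two arcs and two doors, and each of these doors belongs to a non-plain piece. Hence there are $O(k)$ strips. A non-plain piece is its own home, and any piece of a strip can serve as the home of the strip.
\end{proof}

The \emph{home node} of a room is the node that owns the triangle containing its home piece.

\subsection{Covering the Arcs with Caps}

Let $A=(v_0,\dots,v_p)$ be an arc of a room $R$ that lies on a curved wall $W$ and has $p\ge4$ edges. Other arcs have constant complexity and need no treatment. The vertices $v_1,\dots,v_{p-1}$ are inner vertices of $W$.

\paragraph{Priorities.}
For $0\le i\le J$ we define a set $Z_i$ of vertices of $A$. If the home node of $R$ has height greater than $i$, then $Z_i=\emptyset$. Otherwise let $v$ be its ancestor of height $i$, possibly the home node itself, and let $K$ be the component of $\Delta_v$ that contains the interior of the home piece. For every curved wall $W'\ne W$ touched by $K$, we put into $Z_i$ the vertices of $E(W,W')\cap A$ together with their neighbors on $A$. By (iii) and Lemma~\ref{lem:roll}, $|Z_i|=O(b^i)$.

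\paragraph{Algorithm.}
Mark $v_1$, $v_{p-1}$, and every vertex between them at which a tangent is parallel to a door of $R$. The marks split the chain from $v_1$ to $v_{p-1}$ into $O(1)$ subchains. Over each subchain with at least two edges, build a cap of \emph{depth} $1$. Choose its sides so close to the first and last edges of its base that no direction in the closed range between the two sides is parallel to a door of $R$. Then process each cap recursively.
\begin{enumerate}[itemsep=0pt]
\item Find the least $i$ such that the base has an inner vertex in $Z_i$, and split the base at the median of these vertices. If there is no such $i$, split the base at its median vertex.
\item Over each of the two parts that has at least two edges, build a cap of the next depth. At an end shared with the parent, choose the new side strictly between the parent's side and the incident edge of the base.
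\end{enumerate}
A child lies inside its parent, and its sides meet the parent's sides only at a common end of their bases. Two siblings have $x$-ranges that share only an endpoint. So a cap minus its children is a simple polygon with at most six vertices.

\begin{lemma}\label{lem:caps}
The caps constructed for $A$ lie in $R$ and meet no door of $R$. Moreover, there are numbers $D_i=O((i+1)^2)$, increasing in $i$ and independent of $A$, with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The base of a cap of depth greater than $D_i$ contains no vertex of any set $E(W,W')$ used to define $Z_i$.
\item Every cap has depth at most $D_J+O(\log m)$.
\item A generic line crosses $O(1)$ caps of $A$ of each depth.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a door of $R$ meets a cap of depth $1$ at a point $y$. The direction of the door is outside the range of the cap's tangents. So the line of the door runs inside the cap from $y$ to the base. If $R$ is a piece of a triangle $\sigma$, this is impossible, since that line contains a side of $\sigma$ and the base lies in $\inter\sigma$. If $R$ is a strip, the door has both ends on walls, so by Lemma~\ref{lem:core}(d) it would end on the base. But the doors of a strip end at the ends of its arcs. Thus the cap meets $\partial R$ only in its base, and it lies in $R$.

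Along a sequence of nested caps, step~1 uses the index $i$ at most $1+\log_2(1+|Z_i|)=O(i+1)$ times. So after $O((i+1)^2)$ steps, no base has an inner vertex in $Z_0\cup\dots\cup Z_i$. A base has at least two edges, so each of its vertices is an inner vertex or is adjacent to one. Since $Z_i$ includes neighbors, (a) follows. Once all the sets $Z_i$ are exhausted, every step halves the base, which gives (b).

For (c), the bases of the caps of one depth are edge-disjoint. A line that crosses a cap either meets its base or passes over it. The line meets $W$ at most twice, and in the second case the base contains the vertex of $W$ nearest to the line.
\end{proof}

Caps of different arcs are disjoint. For different walls this is Lemma~\ref{lem:core}(d), and for the same wall their $x$-ranges are disjoint. Hence the walls, the remaining doors, and the sides of all caps form a plane straight-line graph. It has $O(k+m)=O(m)$ vertices. We triangulate its faces in $C$ without new vertices, which gives a face-to-face triangulation of $C$ with $O(m)$ triangles. Each room has $O(1)$ triangles outside its caps, and each cap has $O(1)$ triangles outside its children.

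\subsection{Analysis}

\begin{theorem}\label{thm:coretri}
This triangulation of $C$ has stabbing number $O(\sqrt k+\log m)$.
\end{theorem}
\begin{proof}
Let $\ell$ be a generic segment in the interior of $C$. By (i) and (ii), it crosses $O(\sqrt k)$ triangles of $\T$, and it crosses only one piece of each. So it crosses $O(\sqrt k)$ rooms, and $O(\sqrt k)$ triangles outside the caps.

The \emph{reach} of an arc is the largest depth of one of its caps that $\ell$ crosses, or $0$ if there is none. By Lemma~\ref{lem:caps}(c), it remains to bound the sum of the reaches. The rooms that contain the endpoints of $\ell$ have $O(1)$ arcs. By Lemma~\ref{lem:caps}(b), these contribute $O(\log^2k+\log m)$.

Call the arcs of the other crossed rooms \emph{passed}. The segment $\ell$ enters and leaves such a room through doors, so it crosses the home piece. Also, its supporting line $\lambda$ passes over every cap of the room that $\ell$ crosses. Let $N_i$ be the number of passed arcs with reach greater than $D_i$. We claim that
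\begin{equation}\label{eq:N}
N_i=O(\sqrt k/2^i)\quad\text{for }0\le i\le J,\qquad\text{and}\qquad N_J\le2.
\end{equation}

First consider the passed arcs whose room has a home node of height greater than $i$. Different rooms have their home pieces in different triangles of $\T$ crossed by $\ell$. By (i) and (ii), there are $O(\sqrt k/2^i)$ such arcs, and there are none if $i=J$.

Group the other passed arcs of positive reach by the ancestor $v$ of height $i$ of the home node, and by the side of $\lambda$ on which their wall lies. Since $\ell$ crosses $\Delta_v$, there are $O(\sqrt k/2^i)$ groups, and at most two if $i=J$. We show that each group has at most one arc of reach greater than $D_i$.

The segment $\ell\cap\inter\Delta_v$ crosses the home pieces of all rooms in the group, so they belong to a single component $K$ of $\Delta_v$. This component touches the walls of all arcs in the group. These walls are distinct, because an arc of positive reach contains the vertex of its wall nearest to $\lambda$. Let $W'$ be a wall in the group that is nearest to $\lambda$, and let $A$ be an arc of the group on another wall $W$. By Lemma~\ref{lem:deep}, every cap of $A$ that $\ell$ crosses has a vertex of $E(W,W')$ on its base. This set was used to define $Z_i$ for $A$. By Lemma~\ref{lem:caps}(a), the reach of $A$ is at most $D_i$. This proves~\eqref{eq:N}.

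The reaches of the passed arcs therefore sum to at most
\[
O(\sqrt k)\,D_0+\sum_{i=0}^{J-1}N_iD_{i+1}+N_J\bigl(D_J+O(\log m)\bigr)
=O\Bigl(\sqrt k\sum_{i\ge0}\frac{(i+2)^2}{2^i}+\log^2k+\log m\Bigr),
\]
which is $O(\sqrt k+\log m)$.
\end{proof}

\paragraph{Putting everything together.}
It remains to triangulate the pockets so that the triangulations agree along the lids.

\begin{observation}\label{obs:edge}
If a triangulation of a polygonal region has stabbing number $s$, then it has at most $s$ vertices in the relative interior of any edge of the region.
\end{observation}
Indeed, each such vertex has a triangulation edge leading into the interior, and a segment parallel and very close to the edge of the region crosses all of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Triangulate the core as above. In each pocket $\Pi$, move the endpoints of the lids slightly inward, to generic points near their angle bisectors. This yields a simple polygon $\Pi'\subset\Pi$ in general position, which we triangulate by Theorem~\ref{thm:HS}.

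The \emph{buffer} $\Pi\setminus\Pi'$ is bounded by $O(1)$ segments. By Observation~\ref{obs:edge}, the triangulations of $C$ and $\Pi'$ place $O(\sqrt h+\log n)$ vertices on each of them. Triangulate the buffer using exactly these vertices and its corners. It then has only $O(\sqrt h+\log n)$ triangles, and the triangulation of $P$ is face-to-face. The total number of vertices, and hence of triangles, is $O(n)$.

By Lemma~\ref{lem:core}(a), a generic segment has at most one part in the core, which crosses $O(\sqrt h+\log n)$ triangles by Theorem~\ref{thm:coretri}. It has at most two parts in pockets. Each of them crosses $O(\sqrt h+\log n)$ triangles of a buffer, and meets $\Pi'$ in $O(1)$ subsegments that cross $O(\log n)$ triangles each. Every step of the construction takes polynomial time.
\end{proof}

\section{Ray Shooting and Convex Decompositions}\label{sec:applications}

\begin{corollary}
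A polygon with $n$ vertices in general position and $h$ holes can be preprocessed in polynomial time into a structure of size $O(n)$ that finds the first boundary point hit by a ray from an interior point in $O(\sqrt h+\log n)$ time.
\end{corollary}
\begin{proof}
Store the triangulation of Theorem~\ref{thm:main} with a point location structure~\cite{Kir}. Locate the origin in $O(\log n)$ time, and walk along the ray, perturbing it symbolically if it meets a Steiner vertex. Since the triangulation is face-to-face, each step takes constant time. The walk stops when the ray reaches $\partial P$.
\end{proof}

Arkin et al.~\cite[Section~3.1]{lasers} show that a simple polygon in general position with $r\ge2$ reflex vertices has a decomposition into convex faces with stabbing number $O(\log r)$. Their bound extends to polygons with holes at an additive cost.

\begin{corollary}
A polygon in general position with $h$ holes and $r\ge2$ reflex vertices can be decomposed, in polynomial time, into convex faces with stabbing number $O(\sqrt h+\log r)$.
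\end{corollary}
\begin{proof}
If $h<2$, add two tiny triangular holes and use them as faces. This splits a segment into at most three parts in the new domain, so we may assume that $h\ge2$. The core has $m=O(r)$ vertices, so its triangulation has stabbing number $O(\sqrt h+\log r)$ by Theorem~\ref{thm:coretri}. Each polygon $\Pi'$ has $O(r)$ reflex vertices, and we decompose it by the result of~\cite{lasers}. The faces need not be face-to-face, so each buffer can be cut into $O(1)$ triangles. Lemma~\ref{lem:core}(a) completes the proof.
\end{proof}

\end{document}
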